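\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mk}[1]{\underline{#1}}

\begin{document}

\title{An Abelian Dejean theorem for large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Abelian repetition threshold of every sufficiently large
alphabet. On $k$ letters it equals $(k-2)/(k-3)$, the value conjectured by
Samsonov and Shur.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s \cite{erdos} asked whether an infinite word over a finite alphabet
can avoid adjacent factors that are anagrams of each other, and Ker\"anen
\cite{keranen} showed that four letters suffice. The question has a fractional
form. An {\bf Abelian repetition} is a word $xyx'$ in which $x$ is non-empty
and $x'$ is an anagram of $x$. Its {\bf excess} is $x$, its {\bf period} is
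$|xy|$, and its {\bf exponent} is $|xyx'|/|xy|$. Thus $012310$ is an Abelian
repetition of exponent $3/2$, with excess $01$. For $k\ge5$ one asks:

\begin{quote}
How small can $r$ be if some infinite word on $k$ letters has no Abelian
repetition of exponent greater than $r$?
\end{quote}

The infimum is the {\bf Abelian repetition threshold} $ART(k)$. For ordinary
repetitions, where $x'=x$, Dejean \cite{dejean} conjectured the answer
$k/(k-1)$. Carpi \cite{carpi} proved this for large alphabets, and the last
cases were settled by Currie and Rampersad \cite{cr} and by Rao \cite{rao}.
Currie has long asked for the correct Abelian version of this theorem (see
\cite{cr2}), but no value of $ART(k)$ has been known.

Cassaigne and Currie \cite{cc} proved that $ART(k)\to1$, using very large
alphabets, and Currie and Rampersad \cite{cr2} showed that $ART(8)<1.8$.
Samsonov and Shur \cite{ss} proved that
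\begin{equation}\label{lower}
ART(k)\ge\frac{k-2}{k-3}\qquad(k\ge5)
\end{equation}
and conjectured equality. Petrova and Shur \cite{ps} then found that the
inequality is strict for $6\le k\le10$, and proposed instead that
$ART(k)=(k-3)/(k-4)$ for $k\ge7$. We show that
$$ART(k)=\frac{k-2}{k-3}\qquad\mbox{for all sufficiently large }k.$$
So for large alphabets the first conjecture is true and the second is false.

We build a word in Sections \ref{marks}--\ref{word} and verify it in
Sections \ref{ages}--\ref{main}. The only result on repetitions that we quote
is (\ref{lower}), and no computer search is used. The idea of describing a word
by the way its letters move from one occurrence to the next comes from
Pansiot's encoding \cite{pansiot} and the cylindric representation of Shur and
Gorbunova \cite{sg}.

\section{Marks and trips}\label{marks}

Let $N=56$. We choose, in this order, a large integer $B$, a multiple $c$ of
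$3N$ that is large in terms of $B$, and an alphabet size $k$ that is large in
terms of $c$. Constants in $O(\cdot)$ are absolute unless a subscript says
otherwise. Put
$$K=k-1,\qquad C=3c,\qquad T=K+C,\qquad c_1=c-1,\qquad c_2=2c+1.$$
The numbers $c_1$, $c_2$ and $6$ are pairwise coprime.

Suppose that some integers are {\bf marks}, with consecutive marks differing by
$2$ or $3$. Define a permutation of $\Z$ by
$$s_0(t)=\begin{cases}K+(\mbox{the next mark after }t),&t\mbox{ marked},\\
K+(\mbox{the last unmarked integer before }t),&t\mbox{ unmarked}.\end{cases}$$
Suppose also that some marks, unbounded in both directions, are {\bf stops}.
Put $s(t)=s_0(t^+)$ if $t$ is a stop and $t^+$ is the next stop, and
$s(t)=s_0(t)$ otherwise. Let $w_t$ be the orbit of $t$ under the permutation
$s$. For each $t$ there are $K$ integers $t'\le t$ with $s_0(t')>t$, and one
more with $s(t')>t$. Hence ${\bf w}=(w_t)$ is a word on $k$ letters.

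The letter at a stop makes a {\bf trip} until the next stop. During this time
it is the current {\bf traveller}. At a mark $\mu$, the letter $w_\mu$
{\bf meets} the letter that is travelling just before $\mu$. The letter
$w_{\mu+1}$ is the {\bf follower} of $\mu$. The {\bf window} $(t,t']$ is the
factor $w_{t+1}\cdots w_{t'}$.

\begin{lemma}\label{absent}
Let $\mu^-<\mu\le t<\mu^+$ be consecutive marks. The letters absent from
$(t,t']$ form an initial segment of a list that begins with
\begin{enumerate}
\item the current traveller;
\item the other letter of the pair meeting at $\mu$;
\item $w_{\mu+2}$ if $t=\mu+2$, and otherwise a letter that meets one of the
first two at $\mu^-$.
\end{enumerate}
If at most one letter is absent, then the follower of $\mu^+$ occurs at least
twice.
\end{lemma}

\begin{proof}
List the letters in decreasing order of their first occurrence after $t$. The
first three of these occurrences are at the image under $s_0$ of the next stop,
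at $\mu^++K$, and at $\mu+1+K$ or $\mu+K$. The follower of $\mu^+$ recurs at
$\mu^++K-1$.
\end{proof}

\section{Defects}\label{defects}

We say that $iT+x$ has {\bf offset} $x$ in {\bf row} $i$. Negative offsets are
allowed. Consecutive marks will differ by $3$, except at $G=O_c(1)$
{\bf defects} in each row. The $\nu$th defect of row $i$ is a pair of marks
with offsets $-X_\nu+3\varepsilon_{i,\nu}$ and
$-X_\nu+3\varepsilon_{i,\nu}+2$, where $\varepsilon_{i,\nu}\in\{0,-1\}$ and
$$X_1=0,\qquad X_{\nu+1}=X_\nu+C+2+3c_2e_\nu,\qquad e_1=e_2=0,\qquad
e_\nu\ge c\quad(\nu\ge3).$$
The first three defects have $\varepsilon_{i,\nu}=0$ and form the
{\bf junction}. The others form the {\bf sorter}. The stretch between defects
$3$ and $4$ is the {\bf corridor}, and the stretch from $iT$ to $(i+1)T-X_G$
is the {\bf main part} of row $i$.

The stops are $iT$ and $iT-C-5$. The letter $h_i=w_{iT}$ makes a {\bf long
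trip}, of length $K-5$, and $g_i=w_{iT-C-5}$ makes a {\bf short trip}. We give
$h_i$ a {\bf virtual} occurrence at $iT+K$. The step from one real or virtual
occurrence of a letter to the next is a {\bf round}. A round has length between
$K-2$ and $K+3$, except that a short trip gives length $K+C+7$. In each round a
letter passes to the next row, and its offset drops by about $C$ unless it is
on a short trip. So letters move from the main part through the junction, the
corridor and the sorter, and back into the main part.

Consider a defect with $X_\nu=0$, and write $\varepsilon_i$ for
$\varepsilon_{i,\nu}$. In row $i$, exactly one of the offsets $3j-1,3j$ is
marked, the second one if and only if $j\le\varepsilon_i$. Call it mark number
$j$. Give the other offset the unmarked number $2j-1$, and give $3j+1$ the
unmarked number $2j$. The letter at mark number $j$ is in the {\bf active slot}
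$A_{c_1i+j}$. The letter at unmarked number $v$ is in the {\bf inactive slot}
$I_{c_2i+v}$. By the definition of $s_0$, letters keep their slots from row $i$
to row $i+1$, except that
\begin{equation}\label{exchange}
A_{c_1i+j-1}\mbox{ and }I_{c_2i+2j}\mbox{ exchange letters for }
\varepsilon_i<j\le c+\varepsilon_{i+1}.
\end{equation}
For $0\le l<c_1$, slot $A_{c_1i-1-l}$ has {\bf index} $i$ in active {\bf lane}
$l$. Slot $I_z$ has index $\lfloor(z+1)/c_2\rfloor$ in inactive lane
$z\bmod c_2\in\{0,\dots,2c\}$.

Let $Z$ add $1$ to every index. Let $S$ send each $A_j$ to $A_{j+1}$ and fix
the inactive slots. Passing from the numbering at defect $\nu$ to the numbering
at defect $\nu+1$ applies $Z^{2e_\nu+1}S^{3e_\nu+2}$. In particular, no defect
touches the odd inactive lanes.

Table~\ref{tab} shows the junction. There $a_j$ is the letter that came to the
first defect in slot $A_{c_1n+j}$. The letter that came in $I_{c_2n+z}$ is
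$y_z$ if its lane is odd and $b_z$ otherwise. We give special names to
$$h=h_n=b_{-1},\qquad e=b_0,\qquad g'=g_{n+1}=a_{-1},\qquad f=a_0,\qquad
g=g_n.$$
On each side the pattern continues with period $3$ for a distance $C-O(1)$.

\begin{table}[ht]
\scriptsize
\setlength{\arraycolsep}{3pt}
$$\begin{array}{c|cccccccccccccccc}
x&-8&-7&-6&-5&-4&-3&-2&-1&0&1&2&3&4&5&6&7\\\hline
R_0&b_{-7}&\mk{g'}&y_{-6}&b_{-5}&\mk f&y_{-4}&b_{-3}&\mk{a_1}&y_{-2}&h&\mk{a_2}&e&y_1&\mk{a_3}&b_2&y_3\\[3pt]
R_1&y_{-6}&a_{-2}&\mk{b_{-5}}&y_{-4}&g'&\mk{b_{-3}}&y_{-2}&f&\mk h&e&\mk{a_1}&y_1&b_2&\mk{a_2}&y_3&b_4\\[3pt]
R_2&\mk{a_{-2}}&y_{-4}&b_{-7}&\mk{g'}&y_{-2}&b_{-5}&\mk f&e&\mk{b_{-3}}&y_1&g&\mk{b_2}&y_3&a_1&\mk{b_4}&y_5\\[3pt]
R_3&a_{-3}&\mk{b_{-7}}&y_{-2}&a_{-2}&\mk{b_{-5}}&e&\mk h&y_1&f&\mk g&y_3&b_{-3}&\mk{a_1}&y_5&b_2&\mk{a_2}\\[3pt]
R_4&y_{-2}&\mk{b_{-9}}&a_{-2}&e&\mk{b_{-7}}&y_1&b_{-5}&\mk f&y_3&h&\mk{b_{-3}}&y_5&g&\mk{b_2}&y_7&a_1
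\end{array}$$
\caption{Line $R_l$ lists the letters at $nT+(l-1)K+x$. Marks are
underlined.}\label{tab}
\end{table}

Unmarked letters keep their order from round to round, and a letter can pass
an unmarked letter only from left to right.

\begin{lemma}\label{overtake}
Let $t\in\Z$ and $2\le r=o(k)$. There are a letter $x$ at a position in
$[t-r,t]$ and a letter $y$ at a position in $(t,t+O(1)]$ such that $y$ stays
unmarked for $r$ rounds, and $x$ is to the right of $y$ after these rounds.
Moreover, in one of the first two rounds $x$ is at a mark that does not start
a long trip.
\end{lemma}

\begin{proof}
Let $\mu\le t<\mu^+$ be consecutive marks. If $\mu$ starts a long trip, take
$x=f$ and $y=y_1$ in the table. If it starts a short trip, take $x=g'$ and
$y=y_1$.

Otherwise let $x=w_\mu$. In the first round $x$ passes the follower of $\mu^+$,
in slot $I_z$ say. If $x$ is marked again, it also passes $I_{z+1}$ and
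$I_{z+2}$, and one of these three slots is in an odd lane. If not, then $x$ has
been exchanged into $I_{z+1}$. In that case $I_z$ is in an odd lane, unless
$I_{z+1}$ is in lane $0$.

This last case occurs only when $\{\mu,\mu^+\}$ is a defect with
$\varepsilon=-1$. That defect leaves $I_z$ alone and the next defect is far
away, so $I_z$ serves if $r\le3$. If $r\ge4$, take instead the letter at
$\mu-3\ge t-4$. It stays marked and passes $I_z$, $I_{z+1}$ and $I_{z+2}$.
\end{proof}

Let $\Omega$ consist of the active slots and the slots in even inactive lanes.
A permutation of $\Omega$ is {\bf $H$-bounded} if it changes indices by at most
$H$. Its {\bf flux} is the number of slots that it moves up across a given
index, minus the number that it moves down. Flux does not depend on the index
chosen, and it adds under composition.

\begin{lemma}\label{sorter}
Given $c$ and $H$, there are a finite sequence of defects, with spacings
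$e_\nu\ge c$, and an integer $n$ with the following property. For each
$H$-bounded permutation $\pi$ of flux $0$, some choice of the
$\varepsilon_{i,\nu}$ makes these defects act on $\Omega$ as $Z^n\pi$.
\end{lemma}

\begin{proof}
By (\ref{exchange}), a defect with all $\varepsilon_i=0$ acts as the
permutation $D$ given by
$$A_{c_1i}\mapsto I_{c_2i-1}\mapsto I_{c_2i+2}\mapsto A_{c_1i},\qquad
A_{c_1i+j-1}\leftrightarrow I_{c_2i+2j}\quad(2\le j\le c-1).$$
If $\varepsilon_i=-1$ exactly for $i\in Y$, it acts as $D\tau_Y$, where
$$\tau=(I_{-3}\ I_0)(A_0\ I_{-1}),\qquad\tau_Y=\prod_{i\in Y}Z^i\tau Z^{-i}.$$
Let $\Gamma$ be the monoid generated by $Z^{\pm1}$ and all $S^{3l+2}D$ and
$S^{3l+2}D\tau_{\Z}$ with $l\ge c$. Each of its elements commutes with $Z$, and
is realized by a sequence of defects up to a power of $Z$.

We first show that $\Gamma$ is a group. It induces a finite group of
permutations of the lanes. This group is transitive, since $3\nmid c_1$. Call
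the elements that fix every lane translations, and write them additively. For
each induced permutation $\sigma\ne1$ choose $\gamma_\sigma,\gamma'_\sigma\in
\Gamma$ inducing $\sigma,\sigma^{-1}$, and let $J$ be the sum of the
translations $\gamma_\sigma\gamma'_\sigma$. For a translation $v\in\Gamma$, the
sum of $\sigma(v)$ over all $\sigma$ is a power of $Z$. So up to a power of
$Z$, the sum of the translations $\gamma_\sigma v\gamma'_\sigma$ is $J-v$.
Taking $v=2J$ gives $-J\in\Gamma$, and then $-v\in\Gamma$ for every $v$. Every
element has a power that is a translation, so $\Gamma$ is a group. In
particular it contains $S^3$, $\gamma=S^2D$ and $\tau_{\Z}$.

Next consider the group generated by the $\Gamma$-conjugates of $\tau$. It
contains $\tau S^3\tau S^{-3}$, a $3$-cycle on $\{A_0,A_3,I_{-1}\}$. Join two
slots if some $3$-cycle of this group moves both. Then $\Gamma$ permutes the
components. The component of $A_0$ is preserved by $S^3$, $\gamma$ and
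$\tau_{\Z}$, since they send $A_0$ into it. As $\gamma^2A_3=A_5$ and
$\gamma^2A_5=A_7$, it contains all active slots. Applying $\gamma$ and
$\tau_{\Z}$ shows that it is all of $\Omega$. By the usual argument with
overlapping $3$-cycles, every even permutation of finite support is a product
of conjugates of $\tau$.

For $\rho\in\Gamma$ we have
$$\rho\tau_Y\rho^{-1}=\rho(S^{3c+2}D)^{-1}\cdot S^{3c+2}D\tau_Y\cdot\rho^{-1}.$$
So one sequence of defects realizes $\rho\tau_Y\rho^{-1}$ for every $Y$. Now cut
the indices into blocks of equal length. Express each even permutation of one
block in conjugates of $\tau$. Split the blocks into finitely many classes so
that, within a class, the translates of these expressions have disjoint
supports. Running through all classes and all expressions, we get one sequence
of defects that can apply an arbitrary even permutation to each block.

The word `even' can be dropped. Fix a transposition in each block, and multiply
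by the products of the transpositions in suitable pairs of adjacent blocks.
This corrects all the parities, at the cost of two more layers of even
permutations of double blocks.

Finally, take blocks much longer than $H$. At each block boundary, pair off the
slots that $\pi$ moves across it in opposite directions. This writes $\pi$ as a
product of a permutation preserving the blocks and one preserving the blocks
shifted by half their length.
\end{proof}

\section{The word}\label{word}

We first prescribe the order of the long trips. Let $d\in[0,N)$ satisfy
$d\equiv-k\pmod N$. Put $d_r=d+NB^r$ for $1\le r<N$, and
$d_0=-\sum_{r\ge1}d_r$. Each $k+d_r$ is a multiple of $N$, and
\begin{equation}\label{sidon}
|d_{r_1}+d_{r_2}-d_{r_3}-d_{r_4}|\ge B\quad\mbox{unless }
\{r_1,r_2\}=\{r_3,r_4\}.
\end{equation}
We require that the next long trip of $h_n$ be in row $n+k+d(n)$, where
$d(n)=d_{n\bmod N}$ apart from the exceptions below. The residue of $n$ modulo
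$N$ then depends only on the letter $h_n$, and is its {\bf colour}.

For the exceptions, take the real and imaginary parts of the seven functions
\begin{equation}\label{weier}
\sum_{l\ge1,\ l\equiv l_0\ (\mathrm{mod}\ 7)}k^{l/2}
\left(\exp(\sqrt{-1}\,t/k^l)-1\right).
\end{equation}
(Splitting a Weierstrass series by scale in this way is a device of Assouad
\cite{assouad}.) These $14$ functions are $1$-Lipschitz. To each such function
$F$ assign its own colour $r\in\{30,\dots,43\}$, and one {\bf signal} letter of
that colour. Whenever $h_n$ is this letter, we may put $d(n)=d_r+N$ and
$d(n+N)=d_r-N$. Choosing greedily, we arrange that the number of its long trips
in $(0,t]$ is
\begin{equation}\label{signal}
\frac t{(k+d_r+N/2)T}+\frac{F(t)}{k^3}+O(1).
\end{equation}
This is possible because the two available rates differ from
$1/((k+d_r+N/2)T)$ by about $\pm28k^{-3}$. The map $n\mapsto n+d(n)$ is an
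$O_B(1)$-bounded permutation of $\Z$ of flux $0$.

A letter {\bf arrives} in row $n$ if it comes to the first defect in a slot of
index $n$. The stretch from one arrival to the next is a {\bf lap}. Put
$$\alpha=\frac1{3c_1},\qquad\beta=\frac2{3c_2},\qquad\mbox{so that }
\beta<\alpha<2\beta.$$

\begin{lemma}\label{exists}
The defects can be chosen so that the long trips occur as prescribed, and the
following hold.
\begin{enumerate}
\item[(a)] After a long trip, a letter arrives successively in active lanes
$0,1,\dots,c_1-1$; then in inactive lanes $0$, $c$, and the other even lanes
below $2c$ in increasing order; then in lanes $2c-1,2c-3,\dots,1$; and then in
lane $2c$, where its next long trip starts.
\item[(b)] A lap takes $\alpha k+O_c(1)$ rows if it ends in an active lane, and
$\beta k+O_c(1)$ rows otherwise. Its length depends only on the lane, except
that $d(n)$ is added to the lap ending in inactive lane $0$.
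\item[(c)] The laps ending in active lanes $1,\dots,c_1-1$ are exactly $c+2$
rows longer than the lap ending in active lane $0$.
\item[(d)] The letter arriving in $A_j$ has colour $2-j$, and the letter
arriving in $I_z$ has colour $z+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A row has $(2T-G)/3$ unmarked positions. When we rewrite a negative offset $x$
in row $i$ as $x+T$ in row $i-1$, slot $I_z$ becomes $I_{z+Q}$, where
$Q=(2T-G)/3-c_2$. Active slots are shifted by $k/3+O_c(1)$. We will take
\begin{equation}\label{G}
G\equiv2K+3-6c_2\pmod{3Nc_2},
\end{equation}
so that $Q=\delta c_2-2$ for an integer $\delta\equiv2\pmod N$. A letter in an
odd lane then has its lane decreased by $2$ modulo $c_2$ at the next arrival,
$\delta$ rows later. This agrees with (a), and also with (d), because
$c_2\equiv1\pmod N$.

By (a), the defects must carry each lane of $\Omega$ to a specified lane of
$\Omega$. We are free to choose a shift of the indices in each lane. Choose all
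but one of these shifts, of size at most $2c$, as follows. The first active lap
has length $\equiv-3\pmod N$, and the other active laps satisfy (c). The number
of rows from the arrival in an even lane $l<2c$ to the next long trip is
$\equiv l+1\pmod N$. These choices give (d).

The remaining shift belongs to the lap ending in inactive lane $0$. Choose it
so that the total flux equals that of the junction (including its stops)
followed by some padding defects. The padding consists of fewer than $3Nc_2$
defects, with $\varepsilon=0$ and $e_\nu=c$. What remains to be realized has
flux $0$ and is $H$-bounded, with $H$ depending only on $c$. This stays true
when we add $d(n)$ to the remaining shift. Apply Lemma~\ref{sorter} with this
$H$, and then choose the amount of padding to satisfy (\ref{G}).

Without the terms $d(n)$, every letter would make its long trips at one fixed
interval. As there are $k$ letters, that interval is $k$ rows. With these terms
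it is $k+d(n)$.
\end{proof}

This completes the definition of ${\bf w}$. For $|n-i|=o(k)$, a letter arriving
in row $n$ has in row $i$ the offset
\begin{equation}\label{pos}
C(n-i)+O(C+|n-i|).
\end{equation}
We will use three further properties.

\begin{enumerate}
\item[(P1)] In the main part, the colour of each follower has the same parity
as that of the traveller. The followers $y_z$ passed on a short trip have the
opposite parity to the traveller.
\item[(P2)] Let $\mu$ be a mark in the main part. If the traveller, $w_\mu$ and
$w_{\mu+2}$ have colours $r,r',r''$, then $4r+2r'+r''\equiv5\pmod7$.
\item[(P3)] If two letters occupy consecutive marks in the main part, then
within $2k$ rows of that time neither meets the other while on a long trip.
\end{enumerate}

Indeed, by (d), mark number $j$ of row $i$ and the next two letters have
colours $i+2-j$, $i+2j$ and $i+2j+1$. The letter $g_i$ has colour $i+2$, and the
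odd-lane followers that it passes have colours $i+l$ with $l$ odd. This gives
(P1) and (P2).

For (P3), the two letters are in active lanes $l,l+1$ or $0,c_1-1$. When the
earlier of the two makes its long trip, the later one has arrived in its last
even lane below $2c$ long before, and is unmarked. When the later one makes its
long trip, (c) shows that the earlier one arrived $c+O_B(1)$ rows before, in
active lane $0$ or $c_1-2$. It is therefore in the corridor, and unmarked, like
$g$ and $a_1$ in line $R_4$.

\section{Ages and meetings}\label{ages}

From now on suppose, for a contradiction, that for infinitely many $k$ the word
$w_1w_2\cdots$ has windows $W=(t_1,t_2]$ and $W'=(t_3,t_4]$ that are anagrams,
with
$$m=t_2-t_1=t_4-t_3,\qquad p=t_3-t_1,\qquad 1\le m\le p<(k-3)m.$$
If $P(t)$ is the Parikh vector of $(0,t]$, then
\begin{equation}\label{parikh}
P(t_1)-P(t_2)-P(t_3)+P(t_4)=0.
\end{equation}
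This equation is symmetric in $m$ and $p$. We keep $B$ and $c$ fixed, let
$k\to\infty$, and pass to subsequences so that all bounded quantities under
discussion converge.

The {\bf location} of $t$ is the limit of $t/T$ modulo $1$. The {\bf age} of
$h_n$ at time $t$ is the limit of $(t-nT)/(kT)$ modulo $1$, taking a nearby
long trip $n$. Ages in $[0,1/3]$ are {\bf active} and ages in $[1/3,1]$ are
{\bf inactive}. An age is {\bf proper} if it is neither $0$ nor $1/3$.

Let $\phi:\R\to\R$ be continuous, with $\phi(0)=0$, slope $1/\alpha=C-3$ on
active ages, and slope $1/\beta=C+3/2$ on inactive ages. By
Lemma~\ref{exists}, a letter of age $\lambda$ has location $-\phi(\lambda)$. The
letters at location $\xi\in[0,1)$ thus have ages in the set of {\bf teeth}
$$\TT(\xi)=\{(l-\xi)\alpha:1\le l\le c_1\}\cup
\{1-(l+\xi)\beta:0\le l<c_2\}\subset\R/\Z.$$
In the table, $g$ and $g'$ have age $\alpha$, $f$ has age $1/3$, and $e$ has age
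$1/3+\beta$. Apart from $g$ and $g'$, letters that are $O(1)$ apart outside the
sorter have different ages.

\begin{lemma}\label{teeth}
Let $\theta\ne0$ in $\R/\Z$.
\begin{enumerate}
\item[(a)] $\TT(\xi)+\theta\ne\TT(\xi')$. If $\xi,\xi'\ne0$, the same holds with
$0$ adjoined to both $\TT(\xi)$ and $\TT(\xi')$.
\item[(b)] $\theta$ and $-\theta$ are not both in $\TT(0)$.
\item[(c)] If $\alpha\Z+\beta\Z$ contains both an active and an inactive tooth
of $\xi$, then $\xi=0$.
\item[(d)] Suppose that $Y$ and $Y+\theta$ lie in $\TT(0)$, and that $Y$
contains a proper active and a proper inactive age. Then $|Y|=2$, and adding
$\theta$ turns each of these ages into a proper age of the other type.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The run of gaps $\beta$ in $\TT(\xi)$ is followed by a gap
$\xi\beta+(1-\xi)\alpha$. This determines $\xi$ and the position of $0$. With
$0$ adjoined, the run is followed by a shorter gap that ends at $0$.

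(b) We have $\alpha\Z\cap\beta\Z=\frac23\Z$. So no multiple of $\alpha$ in
$(0,1/3]$ is a multiple of $\beta$, and neither is $1$.

(c) An active tooth in $\alpha\Z+\beta\Z$ gives $c_2\xi\in\Z$, and an inactive
one gives $2c_1\xi\in\Z$.

(d) Send $\lambda$ to the residues of $3c_1c_2\lambda$ modulo $c_1$ and $c_2$.
Active teeth of $0$ go to one coordinate axis, and inactive ones to the other.
The ages $0$ and $1/3$ go to the origin, and the map is otherwise injective on
$\TT(0)$. So $\theta$ does not go to the origin. A non-zero translation along
one axis would move one of the two given ages off the axes. Any other
translation keeps only two points on the axes, and exchanges their axes.
\end{proof}

\begin{lemma}\label{meet}
For large $k$, two meetings of the same pair of letters are at least
$(k-c/2)T$ apart.
\end{lemma}

\begin{proof}
Suppose not, and let the ages advance by $\theta\in\R/\Z$ between the meetings.
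Let $\mathcal{B}=\{1/3+l\beta:1\le l\le c\}\subset(1/3,2/3)$. A long traveller
has age $0$, and meets letters with ages in $[0,1/3]\cup\mathcal{B}$. A short
traveller has age $\alpha$, and meets letters with ages $0$, $1/3$ and
$1/3+l\beta$ for $2\le l\le c$.

Suppose that $\theta\ne0$. Two meetings on long trips would put both $\theta$
and $-\theta$ in $[0,1/3]\cup\mathcal{B}$, which is impossible. The age
differences $1/3+l\beta-\alpha$ lie in $(1/3,2/3)$. As
$\alpha\Z\cap\beta\Z=\frac23\Z$, they are not in $\pm\mathcal{B}$, and no two
differences occurring on short trips are negatives of each other. So one
meeting is on a short trip and the other on a long trip, and the ages differ by
$\alpha$ or $1/3-\alpha$. In the first case the ages are $0$ and $\alpha$ both
times, so $\theta=0$. In the second the letters are $g'$ and $f$, contrary to
(P3) and line $R_0$.

Thus $\theta=0$. If the meetings are about $k$ rows apart, they are at least
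$k-O_B(1)$ rows apart, since each happens during a trip. So they are $o(k)$
rows apart. No letter occurs twice during one trip. Of two letters of age $0$,
only the later traveller can meet the other. Finally, $g_i$ meets $h_i$ at
$iT$, and does not recur until the trip of $h_i$ is over. So there is no second
meeting.
\end{proof}

We need some terminology for a window of length $jT+o(k)$, where
$1\le j=o(k)$. Its two ends have the same location $\xi$. A letter is
{\bf deficient} if it has fewer than $j$ real occurrences in the window,
{\bf surplus} if it has more, and {\bf irregular} in either case. The
{\bf long travellers of the window} are the letters with a virtual occurrence
in it. They have age $0$. All other irregular letters are called {\bf local},
and their ages lie in $\TT(\xi)$.

Suppose that $\xi\ne0$. Then there are $j$ long travellers, all deficient. The
local letters are those at $|e_A|$ consecutive marks and at $|e_I|$ consecutive
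unmarked positions. Here a positive sign means surplus and a negative sign means
deficient. These letters run cyclically through the active and the inactive
teeth, respectively. Since a marked letter passes three unmarked letters in
each round,
\begin{equation}\label{balance}
|e_I-2e_A-3j|\le2.
\end{equation}
The same count holds for bounded $j$ whenever the ends are away from all
defects, and are both in the main part or both in the corridor.

Next suppose that the window has length $jK+O(1)$ with $j=O(1)$. The
{\bf place} of $t$ is $t\bmod K$, and the place $nC$ is {\bf node} $n$. Think of
the window as $j$ steps of length $K$. For boundedly many rounds, $h_n$ stays
within $O(1)$ of node $n$, while $g_n$ jumps from node $n-1$ to node $n$. Say
that a step {\bf loses} a traveller if it makes that letter deficient.

\begin{enumerate}
\item[(L1)] At a place between nodes $n-1$ and $n$, and not near either,
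successive steps lose $\dots,h_{n-2},h_{n-1},g_n,h_n,h_{n+1},\dots$.
\item[(L2)] Near node $n$, the steps before line $R_1$ lose
$\dots,h_{n-2},h_{n-1}$, and those after $R_3$ lose $h_{n+1},h_{n+2},\dots$.
\item[(L3)] If the window includes the step $R_1\to R_2$, then $g$ or $h$ is
deficient, or else $e$ and $y_1$ are surplus. If it includes $R_2\to R_3$, then
$g'$ or $h$ is deficient, or else $y_{-2}$ and $e$ are surplus.
\end{enumerate}

To see (L3), suppose that neither $g$ nor $h$ is deficient. Then the window
starts to the left of $h$ and ends to the right of $g$. But $e$ and $y_1$ follow
$h$ in $R_0,R_1$ and precede $g$ in $R_2,R_3,R_4$. The second statement is
similar.

\begin{lemma}\label{two}
A window of length $jK+O(1)$, with $2\le j=O(1)$, has two irregular letters of
different colours.
\end{lemma}

\begin{proof}
Subtracting $n$, the colours of $h_{n-1},h,h_{n+1},g,g'$ are $-1,0,1,2,3$, and
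those of $y_{-2},e,y_1$ are $-1,1,2$. So (L1)--(L3) suffice, unless the window
runs from $R_1$ to $R_3$ and $h$ is deficient. In that case it starts to the
right of $h$ or ends to the left of $h$, so $g'$ or $g$ is deficient too.
\end{proof}

Finally, call a letter {\bf old} if its age lies in
$[2/3+\beta/10,\,1-\beta/10]$. Number the unmarked positions consecutively and
reduce modulo $Q$, where $Q$ is as in the proof of Lemma~\ref{exists}. We call
the residues {\bf seats}. An old letter is unmarked and keeps its seat. If its
next long trip is in row $n$, that seat is $c_2n$ plus a constant. Consecutive
old letters are $O(1)$ seats apart and have different colours. Any $C$
consecutive seats hold old letters of every colour.

\section{Repetitions with long excess}\label{long}

\begin{lemma}\label{poly}
We have $p\le k^{14}$.
\end{lemma}

\begin{proof}
Between two long trips a letter does $C$ laps, gaining one occurrence per lap
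and losing one to the trip. So it has $t/T+(C-1)v+O_c(1)$ occurrences in
$(0,t]$, where $v$ is its number of long trips. By (\ref{signal}) and
(\ref{parikh}), each function $F$ in (\ref{weier}) satisfies
$F(t_1)-F(t_2)-F(t_3)+F(t_4)=O_c(k^3)$.

Let $k^{l-1}<p\le k^l$, so that $m>k^{l-2}$. In the function containing the
$l$th term, that term contributes
$$4k^{l/2}\sin\frac m{2k^l}\,\sin\frac p{2k^l}\ge\tfrac12k^{l/2-3}$$
in absolute value. The earlier terms contribute $O(k^{l/2-7/2})$, and the later
ones $O(k^{l/2-21/2})$. So $l\le14$.
\end{proof}

\begin{lemma}\label{ring}
There is an absolute constant $L$ such that, for each $1\le r\le29$, one of $m$
and $p$ is within $LT$ of a multiple of $\Lambda=(k+d_r)T$.
\end{lemma}

\begin{proof}
In this proof we look only at letters of colour $r$. Their motion has period
$\Lambda$, except inside the sorter. There we use only (\ref{pos}), and the fact
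that no letter passes an old letter from right to left. So we may reduce $m$ and
$p$ modulo $\Lambda$. After relabelling the four times, we may assume that
$0\le m,p\le\Lambda/2$. Suppose that both exceed $LT$. Let $t_i$ have location
$\xi_i$, and let $\theta_i=\lim(t_i-t_1)/\Lambda$. Choose real representatives
with $\xi_1+\xi_4=\xi_2+\xi_3$.

\smallskip\noindent{\it Step 1: $\theta_2=0$ or $\theta_3=0$.}
Consider a letter whose age at $t_1$ is $-\lambda$. Counting its laps and long
trips in (\ref{parikh}), we get
\begin{equation}\label{floors}
\sum_{i=1}^4\pm\Big(\lfloor\phi(\theta_i-\lambda)+\xi_i\rfloor-
\lceil\theta_i-\lambda\rceil\Big)=0,
\end{equation}
with signs $+,-,-,+$, for all $\lambda$ outside a discrete set.

Suppose that $\theta_2,\theta_3>\eta=1/100$. Subtract the average of
(\ref{floors}) over $(\theta_4,\theta_4+\eta)$ from its average over
$(\theta_4-\eta,\theta_4)$. The ceilings contribute at most $-1$. The floors
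contribute at most $12\eta+O(1/c)$, since $\phi(\lambda)-C\lambda$ is
$3$-Lipschitz. This is impossible. So $\theta_4\le1/2+\eta$.

For $\theta_4<\lambda<\theta_4+1/10$ all four ages are now inactive, and
(\ref{floors}) reads
$$\sum_{i=1}^4\pm\lfloor(\theta_i-\lambda)/\beta+\xi_i\rfloor=0.$$
The left side has period $\beta$, so this holds for almost all $\lambda$. If
$\theta_2,\theta_3>0$, take $\lambda$ slightly below $\theta_4$. The first three
terms agree with those of (\ref{floors}). The fourth term of (\ref{floors}) is
strictly smaller, because $\alpha>\beta$ and its ceiling is $1$. This
contradiction completes Step 1.

\smallskip\noindent{\it Step 2: $\theta_2=\theta_3=0$.}
By symmetry, suppose that $\theta_2=0$ and $\theta=\theta_3\ne0$. If
$\xi_1\ne\xi_2$, then the number of occurrences in $W$, as a function of age,
jumps up exactly at $\TT(\xi_2)$. The same holds for $W'$ and $\TT(\xi_4)$,
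contrary to Lemma~\ref{teeth}(a). So $W$ and $W'$ have length $jT+o(k)$ with
$j\ge L-1$, and have locations $\xi$ and $\xi'$.

Suppose that $\xi,\xi'\ne0$. At least $j/N-1$ long travellers of $W$ are local
in $W'$, all at one tooth. By (\ref{balance}), both $|e_A|$ and $|e_I|$ are then
at least $cj/4$, in either window. So every tooth carries an irregular letter,
contrary to Lemma~\ref{teeth}(a).

Suppose that exactly one location is $0$, say $\xi'$. Then $\theta\in\TT(0)$,
so all irregular letters of $W$ have ages in $\alpha\Z+\beta\Z$. By
Lemma~\ref{teeth}(c) and (\ref{balance}), $e_A$ and $e_I$ are $O(j+C)$. Thus
$m=jK+O(j+C)$, and each tooth of $W$ carries $O(1+j/c)$ irregular letters. By
(\ref{pos}), all but $O(1+j/c)$ of the long travellers of $W'$ are deficient.
They lie at one tooth of $W$, so $j/N=O(1+j/c)$. This is false for large $L$
and $c$.

Suppose that $\xi=\xi'=0$. By Lemma~\ref{teeth}(b), one window, say
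$W=(iT+x_1,(i+j)T+x_2]$, has no irregular letter of age $0$. Then its long
travellers have $j+1$ real or virtual occurrences in it, and the other letters
of age $0$ have $j$. By (\ref{pos}), its first and last long travellers give
$x_1\le O(C)$ and $x_2\ge-O(C)$. The letters travelling just before and just
after these then give $x_1\ge-O(C)$ and $x_2\le O(C)$. So every letter of
non-zero age that arrives between rows $i+O(1)$ and $i+j-O(1)$ is surplus. This
contradicts Lemma~\ref{teeth}(d).

\smallskip\noindent{\it Step 3.}
Now $t_4-t_1=o(k^2)$. The old letters occur in a fixed cyclic order, with gaps
of length $O(C)$. Equation (\ref{parikh}) for these letters forces the four
times to lie in at most two of the gaps. At least $L/N-3$ letters start a long
trip after $\max(t_2,t_3)+T$ and have their virtual occurrence before $t_4$.
They are about $NC$ apart, so for large $L$ one of them starts in neither gap.
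Compare it with the old letter preceding it. Their counts differ by the same
constant at $t_1$, $t_2$ and $t_3$. By $t_4$ it has lost at least one occurrence
relative to that letter. This contradicts (\ref{parikh}).
\end{proof}

\begin{lemma}\label{linear}
We have $m=O(k)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ring}, one of the numbers $n=\lfloor m/T\rfloor$ and
$n=\lfloor p/T\rfloor$ satisfies
$$n=q_r(k+d_r)+v_r,\qquad q_r\in\Z,\quad|v_r|\le L+1,$$
for $15$ colours $r\in[1,29]$. Let $\omega_r=1/\prod_{r'\ne r}(d_r-d_{r'})$,
the product being over these colours. These rational numbers do not depend on
$k$, and their sum is $0$. By partial fractions,
$$\sum_r\omega_rq_r=\frac n{\prod_r(k+d_r)}-\sum_r\frac{\omega_rv_r}{k+d_r}.$$
As $n\le k^{13}$, the right side tends to $0$. The left side has bounded
denominator, so it vanishes. Multiplying by $k$, we get
$\sum_r\omega_rv_r=0$ in the same way.

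Let $r_1$ be the smallest of the colours. Then
$\sum_{r>r_1}\omega_r(v_r-v_{r_1})=0$. Each weight in this sum is $O(1/B)$ times
the previous one, so all the $v_r$ are equal. Hence $n-v_{r_1}$ is a multiple of
all the $k+d_r$. Their least common multiple has order $k^{15}$, so $n=v_{r_1}$.
Since $m\le p$, the lemma follows.
\end{proof}

\section{Repetitions with short period}\label{short}

\begin{lemma}\label{shortlemma}
We cannot have $p=o(k^2)$.
\end{lemma}

\begin{proof}
Suppose that $p=o(k^2)$. Then no letter changes its place by more than $o(k)$
between $t_1$ and $t_4$.

First let $m\le k/2$. The letters of $W$ are distinct, and they all reach $W'$
in the same number $r\ge1$ of rounds. Their average displacement is $p$, so
$p\ge r(k-3)$ and $m\ge r+1$.

Suppose that $r=1$. If $W$ contains a mark, then its last marked letter moves
beyond $t_2+K$, and its first unmarked letter moves to at most $t_1+K$.
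Otherwise $W$ consists of two unmarked letters, which become separated. Neither
is possible.

Suppose that $r\ge2$. Some letter of $W$ stays unmarked for $r$ rounds. Indeed,
if $m\ge5$ then $W$ meets an odd lane. If $m\le4$ then $r\le3$. In three rounds,
(\ref{exchange}) never disturbs two consecutive inactive slots, nor the letter
between the two marks of a defect. Now apply Lemma~\ref{overtake} with $t=t_2$.
It gives a letter $y$, not in $W$, that ends up between two letters of $W$. This
is impossible.

So $m,p>k/2$, and from here on we treat $m$ and $p$ symmetrically. Let
$R=(t_4-t_1)/k$. The letters that stay unmarked from $t_1-2T$ to $t_4+2T$ occur
in a fixed cyclic order, with gaps $O(1)$. Apply (\ref{parikh}) to them. After
exchanging $m$ and $p$ if necessary, each of them occurs exactly $r\ge1$ times in
$W$ and in $W'$. (The windows may now overlap.) In particular $m=rK+O(r)$.

By Lemma~\ref{absent} if $r=1$, and Lemma~\ref{overtake} if $r\ge2$, the window
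$W$ has an irregular letter next to the place of $t_1$. We call it the
{\bf witness}. It is either surplus or has no virtual occurrence in $W'$. As it
is equally irregular in $W'$, it must come within $O(R)$ of the place of $t_3$,
or jump over it on a short trip. So all four places lie in an arc $J$ of length
$O(C+R)$.

A letter that stays outside $J$ has equally many real or virtual occurrences in
the two windows. So a virtual occurrence in $(t_1,\min(t_2,t_3)]$ or in
$(\max(t_2,t_3),t_4]$ belongs to a letter that visits $J$. Both intervals have
length at least $K-O(C+R)$, and the virtual occurrence of $h_i$ has place $iC$.
Hence $iC$ is within $O(C+R)$ of $J$ for some $i=t_1/T+O(1)$, and also for some
$i=t_4/T+O(1)$. So $CR=O(C+R)$, and $R=O(1)$.

Suppose that the place of $t_1$ is not near a node. Then the witness is not a
traveller, and moves by only $O(1)$. So all four places are close together. By
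(L1), the letter lost in the first step of $W$ is not deficient in $W'$, a
contradiction. The same argument applies to $t_3$. So $t_1$ and $t_3$ are within
$O(1)$ of nodes, and the witness shows that these nodes are equal or adjacent.

Suppose that they are adjacent, say nodes $n$ and $n+1$ in some order. A letter
$h_i$ with $i\ne n,n+1$ cannot be lost in the first step of $W$ or in the last
step of $W'$. By (L2), this confines the window at node $n$ to its lines
$R_1,\dots,R_4$, and the window at node $n+1$ to its lines $R_0,\dots,R_3$. It
also gives $r\le2$. Only $h_n$, $h_{n+1}$ and $g_{n+1}$ can be irregular at both
nodes.

The table shows that any two consecutive letters among $e$ and the $y_z$ are
both passed, within two rounds, by a single non-travelling letter $a_j$ or
$b_z$. So if $r=2$, some further letter is irregular. If $r=1$, note that no
traveller is a follower in $R_0,\dots,R_3$. By Lemma~\ref{absent}, at least two
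letters are absent. No single step misses all of $h_n$, $h_{n+1}$ and $g_{n+1}$.
So exactly two letters are absent, and they meet at the start of both windows.
This contradicts Lemma~\ref{meet}.

Finally, suppose that the nodes are equal. The same use of (L2) puts $t_1$ in
$R_1$, both $t_2$ and $t_3$ in $R_2$, and $t_4$ in $R_3$. Let their columns be
$x_1,\dots,x_4$, with $x_2\le x_3$ by symmetry. By (\ref{parikh}), each letter
other than $h$ is at or to the left of as many of the cuts $x_1,x_4$ as of the
cuts $x_2,x_3$.

The letter $g$ is far to the left in $R_1$, so $x_3\ge2$. The letter $g'$ is far
to the right in $R_3$, so $x_1\ge-4$ and $x_2<-5$. The letter $b_{-5}$ then gives
$x_4<-4$. Choose $l\ge0$ with $3l+1\le x_3\le3l+3$. The letter $y_{2l+1}$ gives
$x_1\ge3l+3$. But then $a_{l+1}$ is to the left of $x_1$ in $R_1$, and to the
right of $x_3$ in $R_2$. This is a contradiction.
\end{proof}

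\section{Main result}\label{main}

By Lemmas \ref{linear} and \ref{shortlemma}, we may assume that $m/k$ and
$p/k^2$ have positive limits, bounded by an absolute constant. Let
$\theta\in\R/\Z$ be the limit of $p/k^2$. All ages advance by $\theta$ from $W$
to $W'$. Note first that
\begin{equation}\label{slack}
m\le k+O(1)\quad\Longrightarrow\quad p<(k-3)m<(k-c)T.
\end{equation}
A window missing two letters has length at most $k+1$. So by Lemmas
\ref{absent} and \ref{meet},
\begin{equation}\label{nottwo}
\mbox{the number of letters absent from $W$ is not $2$.}
\end{equation}

\subsection*{The case $\theta=0$}
Let $q=\lim p/k^2$, a positive integer. From $W$ to $W'$, an old letter of colour
$r$ moves by $c_2(q(k+d_r)+O(1))$ seats. By (\ref{sidon}), the moves of
different colours differ by at least $c_2B/2$. They also differ by only
$O_B(C)$.

The number of occurrences of an old letter in $W$ takes one value on an arc of
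seats and another on the complement. Let $J$ be the shorter of these two arcs,
and suppose that it holds two old letters. They become far apart in $W'$, so the
corresponding arc $J'$ for $W'$ is much longer than $C$. So is $J$, which holds
the same old letters. But every colour occurs within $C$ seats of the ends of
$J$ and $J'$. Hence all colours move by the same amount up to $O(C)$, which is
false. So $J$ has length $O(1)$, and $m=jK+O(1)$ with $1\le j=O(1)$.

For a letter $z$ with age in $\TT(0)$, let $u(z)$ and $u'(z)$ be the signed
numbers of rows from $t_1$ and $t_3$ to its nearest arrival. If $z$ has colour
$r$, then
$$\Delta(z):=u'(z)-u(z)=q(k+d_r)-p/T+O(1).$$
The long travellers of $W$ have $u=O(1)$. By (\ref{pos}), if $W$ has location
$0$, then its local letters have the same value of $u$ up to $O(1+|u|/c)$. The
same holds for $W'$ and $u'$.

Suppose that $j=1$. By (\ref{slack}), every $\Delta(z)$ equals $\Delta+O_B(1)$
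for some $\Delta\ge c/2$. If no letter is absent, then both windows start at
offset $O(C)$. A surplus letter then has $u,u'=O(1)$, which is impossible.
Otherwise both current travellers are absent. That of $W$ is local in $W'$, with
$u'=\Delta+O_B(1)$. That of $W'$ is local in $W$, with $u=-\Delta+O_B(1)$. By
(\ref{nottwo}) there is a third irregular letter $z$. It is local in both
windows, so $\Delta(z)=2\Delta+O_B(1)+O(\Delta/c)$. This is a contradiction.

Suppose that $j\ge2$. Call a window {\bf close} if it starts at an offset of
absolute value at most $(j+10)C$. If $W$ is close, all its irregular letters
have $u=O(1)$. Also, $W'$ has two irregular letters of different colours with
$u'=O(1)$. These come from Lemma~\ref{two} if $W'$ is close, and are two
consecutive long travellers otherwise. But two different colours cannot both
have $\Delta=O(1)$. So $W$ is not close, and likewise $W'$ is not close.

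Each window now has $j$ deficient long travellers. Of any two consecutive ones,
at least one is local in the other window. If all values of $\Delta$ exceeded a
large absolute constant, two long travellers of $W$ would be local in $W'$
before their trips. This cannot happen, since they are then about $C$ apart. By
symmetry, the values are not all large and negative. Hence $\Delta(z)=O_B(1)$
for all $z$.

So each window starts at offset $O_B(C)$, in the main part or the corridor, and
has at most one local letter of age $0$. Therefore some letter $z_0$ is a long
traveller of both windows. Let $z_1$ be a long traveller of $W$ next to $z_0$,
and let $z_2$ be one of $W'$ next to $z_0$. Then $z_1$ is local in $W'$, and $z_2$
is local in $W$. By (\ref{balance}), $W$ has a second local letter $z_3$, which
is also local in $W'$. We get
$$\Delta(z_0)=O(1),\qquad u'(z_3)=\Delta(z_1)+O(1),\qquad
u(z_3)=-\Delta(z_2)+O(1).$$
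So $\Delta(z_0)+\Delta(z_3)=\Delta(z_1)+\Delta(z_2)+O(1)$. The colour of $z_0$
differs from those of $z_1$ and $z_2$, so this contradicts (\ref{sidon}).

\subsection*{The case $\theta\ne0$}
As in Step 2 of Lemma~\ref{ring}, the two ends of each window have the same
location. So $m=jT+o(k)$ with $1\le j=O(1)$. Let the locations of $W$ and $W'$ be
$\xi$ and $\xi'$. We may interchange the windows, replacing $\theta$ by
$-\theta$.

\smallskip\noindent{\it Both locations are non-zero.}
Take $0<\theta\le1/2$. The long travellers of $W'$ have inactive age in $W$, so
$e_I<0$ there. By (\ref{balance}), $e_A<0$ too. The long travellers of $W$ show
that $\theta\in\TT(\xi')$.

Consider a deficient marked letter of $W$, of age $\lambda$. If $\lambda+\theta$
were active, then $\lambda$ would be a difference of two active teeth of $\xi'$.
This would give $\lambda\in\alpha\Z$ and $\xi=0$. So $\lambda+\theta$ is an
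inactive tooth of $\xi'$. The ages at consecutive marks differ by $\alpha$ or
$1/3-\alpha$, and neither is a multiple of $\beta$. Hence $e_A=-1$, and
(\ref{balance}) gives $j=1$ and $e_I=-1$.

The absent letters of $W$ are now a traveller, some $w_\mu$, and $w_{\mu+2}$. In
$W'$ they play the second, third and first of these roles, respectively. By (P2),
their colours satisfy
$$4r+2r'+r''\equiv5\equiv4r''+2r+r'\pmod7.$$
But the right side is $4$ times the left side modulo $7$. This is a
contradiction.

\smallskip\noindent{\it Exactly one location is zero.}
Say $\xi\ne0=\xi'$. Then $\theta\in\TT(0)$, and all irregular letters of $W$ have
ages in $\alpha\Z+\beta\Z$. By Lemma~\ref{teeth}(c), $e_A=0$ or $e_I=0$ for $W$.
By (\ref{balance}), $m=jK+O(1)$, and the local letters of $W$ have distinct
ages. They are either all active and deficient, or all inactive and surplus.

Let $j\ge2$. At most one long traveller of $W'$ is deficient, so $W'$ starts at
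offset $O(C)$. The long travellers of $W$ are deficient in $W'$ and share a
non-zero age. So they are $g$ and $g'$ at some node, and $\theta=\alpha$. A
deficient long traveller of $W'$ would be inactive and deficient in $W$, so there
is none. By (L2), $W'$ runs from the left of $h$ in $R_1$ to the right of $h$ in
$R_3$. Then $e$ is surplus. But its age in $W$ is $1/3+\beta-\alpha$, which is
active. This is a contradiction.

Let $j=1$ and $e_A=0$. The only absent letter is on a long trip in $W$, and must
be on a short trip in $W'$. So $\theta=\alpha$. A surplus letter cannot have an
active age in $W'$, and cannot be $e$, since its age in $W$ is a proper inactive
one. By Lemma~\ref{absent}, a follower passed on the short trip is surplus, and
it must be some $y_z$. The unmarked letters on either side of it have active ages
or equal $e$. So it is the only surplus letter. By Lemma~\ref{absent} it is then
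a follower in $W$ too, contrary to (P1).

Let $j=1$ and $e_I=0$. By (\ref{balance}) and (\ref{nottwo}), the absent letters
are the traveller of $W$ and two letters $z,z'$ at consecutive marks. The
traveller meets both. By (\ref{slack}) and Lemma~\ref{meet}, the only pair of
these three letters that can meet at the start of $W'$ is $\{z,z'\}$. By
Lemma~\ref{absent}, they meet at a mark $\mu$ with $\mu+2$ unmarked. By (P3) this
happens on a short trip. Their ages differ by less than $1/3$, so $w_\mu$ is $f$
in line $R_2$ or $h$ in line $R_1$. In both cases $\mu+2$ is marked, a
contradiction.

\smallskip\noindent{\it Both locations are zero.}
Let $Y$ be the set of ages of irregular letters of $W$, so that $Y$ and
$Y+\theta$ lie in $\TT(0)$. By Lemma~\ref{teeth}(b) we may assume that
$0\notin Y$.

The letters of age $0$ that lie between the places of the two ends of $W$ are
then exactly its long travellers. By (\ref{pos}), both ends have offset $O(C)$.
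If their places differed by more than a suitable constant, the letters between
them would include two old letters of different ages and a letter of proper
active age. This contradicts Lemma~\ref{teeth}(d). So $m=jK+O(1)$. By (L1) and
(L2), either $j=1$, or $j=2$ and $W$ runs from the left of $h$ in $R_1$ to the
right of $h$ in $R_3$.

Suppose that $j=1$ and exactly one letter is absent. It is on a short trip in
$W$ and on a long trip in $W'$, so $\theta=-\alpha$. A follower $e$ or $y_z$ is
surplus in $W$. But its age minus $\alpha$ is not in $\TT(0)$.

Suppose that $j=1$ and at least three letters are absent. None of them has age
$0$. By Lemma~\ref{absent} and the table, they include a short traveller and a
letter $b_z$. By Lemma~\ref{teeth}(d), $|Y|=2$. So two absent letters have the
same age, and they are $g$ and $g'$. In $W'$ these two have a common proper
inactive age, and are $O(1)$ apart. The traveller of $W'$ has a proper age, so
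$W'$ starts during a short trip. No two such letters exist there.

Suppose that $j=2$ and some letter is deficient. By the table, $g$ or $g'$ is
deficient, and $e$ is surplus. Moreover $y_{-2}$ is surplus if $W$ starts to its
left, and otherwise $b_{-3}$ is deficient or $y_1$ is surplus. So $Y$ contains
$\alpha$, $1/3+\beta$ and a third age, contrary to Lemma~\ref{teeth}(d).

By (\ref{nottwo}), it remains to suppose that no letter is deficient. By
(L1)--(L3), each window is at a node, with $e$ and an old letter surplus. By
Lemma~\ref{teeth}(d), $Y$ and $Y+\theta$ consist of inactive ages. So
$1/3+\beta+\theta$ and $1/3+\beta-\theta$ are both inactive teeth of $0$, which
forces $\theta=\pm\beta$. One of the windows then has an irregular letter of age
$1/3+2\beta$. But such letters arrive in lane $c$, halfway between two nodes.
This is our final contradiction.

\medskip
So for every sufficiently large $k$, the word $w_1w_2\cdots$ has no Abelian
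repetition with $p<(k-3)m$. Together with (\ref{lower}), this gives our theorem.

\medskip
\noindent{\bf Main Result:} For every sufficiently large $k$, there is an
infinite word on $k$ letters with no Abelian repetition of exponent greater than
$(k-2)/(k-3)$. Consequently
$$ART(k)=\frac{k-2}{k-3}.$$

\section{Final Remarks}

The construction gives exponentially many words at the threshold. Take one more
signal letter, of colour $44$, and make its choices arbitrarily. The proof is
unaffected, and we gain a free binary choice about once in every $k^2$ positions.

We have not computed the alphabet size from which the formula holds. Our argument
uses limits and very large constants. Some restriction on $k$ is necessary, since
the formula fails for $6\le k\le10$ \cite{ps}. The values of $ART(k)$ for small
and moderate $k$ remain open.

In every stretch of length about $k^2$ of our word, roughly two thirds of all
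pairs of letters meet, and no pair may meet twice. A random search is unlikely to
find such a packing. This may be why the experiments of \cite{ps} pointed to the
larger value $(k-3)/(k-4)$.

\end{document}
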